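\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cg}{\widetilde{\mathfrak g}}
\newcommand{\core}{\mathfrak c}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Interval swaps and Katalan functions]{Interval swaps and closed $k$-Schur Katalan functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closed $k$-Schur Katalan functions were introduced by Blasiak, Morse and Seelinger to represent Schubert classes in the $K$-homology of the affine Grassmannian. They conjectured that three expansions of these functions alternate in sign: the dual Pieri rule, the branching from $k$ to $k+1$, and the expansion into $K$-$k$-Schur functions. These statements were known in special cases, such as partitions with distinct parts. In this paper, we prove all three for every $k$ and every $k$-bounded partition. Using Assaf and Billey's description of intervals of length two, we group starred strong tableaux into classes by swaps on these intervals. The classes give cancellation-free rules for the $K$-$k$-Schur expansion and for the first dual Pieri operator. We then build a tower of projective bundles from the abacus of a core and prove an analog of Brion's positivity theorem for the affine Grassmannian. This gives the branching statement, and it gives the dual Pieri statement for every stable Grothendieck polynomial.
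\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When cohomology is replaced by $K$-theory, the positive expansions of Schubert calculus become expansions whose signs alternate with the degree. For Grassmannians, the role of the Schur functions is taken by the stable Grothendieck polynomials $G_\nu$, and the alternation follows from Buch's Littlewood--Richardson rule \cite{Buch}. Brion \cite{Brion} explained it geometrically for all finite dimensional flag varieties.

The $k$-Schur functions of Lapointe, Lascoux and Morse \cite{LLM}, taken at $t=1$, represent the Schubert basis in the homology of the affine Grassmannian \cite{Lam08}. They satisfy a dual Pieri rule given by starred strong tableaux \cite{LLMS}, and they expand positively into $(k+1)$-Schur functions \cite{Lam11,BMPS}. Their first $K$-theoretic analogs were the $K$-$k$-Schur functions $g^{(k)}_\lambda$ of \cite{LSS,Morse}, which correspond to the ideal sheaves of the boundaries of Schubert varieties.

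In \cite{BMS}, Blasiak, Morse and Seelinger gave a raising operator formula for $g^{(k)}_\lambda$. By varying it, they defined a second family, the closed $k$-Schur Katalan functions $\cg^{(k)}_\lambda$, and made a series of conjectures about it. Ikeda, Iwao and Naito \cite{IIN} proved those that identify $\cg^{(k)}_\lambda$, up to an automorphism, with the structure sheaf of a Schubert variety. Three others predict alternating signs in the dual Pieri rule, in the branching from $k$ to $k+1$, and in the expansion into $K$-$k$-Schur functions; see Conjecture~\ref{conj:BMS}.

Fang, Gao and Guo \cite{FGG} proved the first two of these for partitions with distinct parts, and the first also for large $k$. Fang and Gao \cite{FG} proved the third for a class of partitions that includes those with distinct parts. Recently, Bai and Guo \cite{BG} used Katalan functions to settle a related question, showing that $g^{(k)}_\lambda$ is $k$-Schur positive. To our knowledge, the three sign conjectures have remained open in general. Our main result is that all three hold; see Theorems~\ref{thm:rule}, \ref{thm:pieri} and~\ref{thm:branch}.

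Assaf and Billey \cite{AB} describe intervals of length two in the poset of cores by exchanges of abacus rods, and they use swaps on these intervals to group starred strong tableaux into classes of constant spin. We use their description to form similar classes with a different conserved quantity, the position of a star relative to the number of ribbons. Combined with the $K$-theoretic Chevalley formula \cite{LiS,LeS}, the resulting classes count the coefficients in the $K$-$k$-Schur expansion.

The abacus also appears in the other two proofs. Adding the beads of a core one at a time gives a tower of projective bundles, and the formula that defines $\cg^{(k)}_\lambda$ is the pushforward formula for this tower. Inserting a rod, which reverses the flattening map of \cite{AB}, gives the map that governs branching. The signs then come from Theorem~\ref{thm:sign}, an analog of Brion's theorem for the affine Grassmannian, whose vanishing argument is Brion's. The closest earlier results in this setting are those of Kumar \cite{Kum17} and Baldwin and Kumar \cite{BK}, which treat the structure constants in two bases for the $K$-theory of a Kac--Moody flag variety. The coefficients needed here involve both bases at once.

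The paper is organized as follows. In Section~\ref{sec:defs}, we recall cores, symmetric functions and the affine Grassmannian. In Section~\ref{sec:katalan}, we state the conjectures and construct the tower. In Section~\ref{sec:swaps}, we define the equivalence on starred strong tableaux and prove the tableau rules. The sign theorem is proved in Section~\ref{sec:signs} and applied to the dual Pieri rule and to branching in Section~\ref{sec:pieri}. The Appendix contains examples.

\section{Basic definitions and notations}
\label{sec:defs}

Throughout, $k\ge1$ and $n=k+1$. All varieties are complex.

\subsection{Cores and the abacus}

The \emph{abacus} of a partition $\kappa$ has \emph{beads} at the integers $c_i=\kappa_i-i+1$ for $i\ge1$, and \emph{spacers} at all other integers. The partition is an \emph{$n$-core} if $c-n$ is a bead whenever $c$ is. In that case, for $r\in\Z$, the \emph{length of rod $r$} is the integer $a$ such that $r+an$ is the smallest spacer congruent to $r$ modulo $n$.

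Given an $n$-core, let $\lambda_i$ be the number of spacers between $c_i-n$ and $c_i$. This defines a bijection from $n$-cores to \emph{$k$-bounded} partitions, those with $\lambda_1\le k$ \cite{LM}. We write $\core(\lambda)$ for the core corresponding to $\lambda$. Counting the beads between $c_i-n$ and $c_i$ gives
\begin{equation}\label{e:down}
c_i-n=c_{d(i)},\qquad\text{where } d(i)=i+n-\lambda_i .
\end{equation}

Write $\mu\le\lambda$ if $\core(\mu)\subset\core(\lambda)$. This poset is ranked by $|\lambda|$, and it is the Bruhat order on the affine symmetric group modulo the symmetric group. We use the following description of its covers.

\begin{proposition}[{\cite{LLMS}, \cite[Section 5.1]{AB}}]\label{prop:cover}
If $\lambda$ covers $\mu$, then the abacus of $\core(\lambda)$ is obtained from that of $\core(\mu)$ by exchanging the lengths of two rods $r<s<r+n$. The skew shape $\core(\lambda)/\core(\mu)$ consists of $N(\mu,\lambda)$ translates of one ribbon, where $N(\mu,\lambda)$ is the difference of the two lengths.
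\end{proposition}

A \emph{starred strong tableau} of shape $\lambda/\mu$ is a saturated chain from $\mu$ to $\lambda$, together with a choice of one starred ribbon for each cover. The \emph{depth} of a star is the number of ribbons of that cover northwest of the starred one. It takes the values $0,1,\dots,N-1$.

An interval of length two is either a chain or a \emph{diamond}, meaning that it has two middle elements. An \emph{interval swap} changes a saturated chain by replacing one middle element of a diamond with the other. We call an interval \emph{thin} if all of its subintervals of length two are diamonds. The next statements are consequences of the shellability of Bruhat intervals.

\begin{theorem}[{\cite{BW}, \cite[Section 2.7]{BjBr}}]\label{thm:shell}
Let $\mu\le\lambda$.
\begin{enumerate}
\item Any two saturated chains from $\mu$ to $\lambda$ are connected by interval swaps.
\item The M\"obius function of $[\mu,\lambda]$ is $(-1)^{|\lambda|-|\mu|}$ if the interval is thin, and $0$ otherwise.
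\end{enumerate}
\end{theorem}

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions over $\Z$, with the Hall scalar product. For a possibly infinite sum $\varphi$ of homogeneous symmetric functions, let $\varphi^\perp$ be the operator on $\Lambda$ adjoint to multiplication by $\varphi$. The stable Grothendieck polynomials $G_\nu$ of \cite{Buch} are such sums. For a column,
\[
G_{1^m}=\sum_{i\ge0}(-1)^i\binom{m+i-1}{m-1}e_{m+i}.
\]
Let $\sigma$ be the ring automorphism of $\Lambda$ with $\sigma(h_m)=h_0+h_1+\dots+h_m$. Then $\sigma^{-1}=1-G_1^\perp$, so $\sigma$ commutes with every $\varphi^\perp$.

For $\gamma\in\Z^\ell$, put $h_\gamma=h_{\gamma_1}\cdots h_{\gamma_\ell}$, with $h_m=0$ for $m<0$. The lowering operator $L_j$ decreases the subscript $\gamma_j$ by one. The raising operator $R_{ij}$ increases $\gamma_i$ and decreases $\gamma_j$ by one. We have
\begin{equation}\label{e:coeff}
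\langle h_\gamma,\varphi\rangle=[x^\gamma]\,\varphi(x_1,\dots,x_\ell),
\end{equation}
where $[x^\gamma]$ takes the coefficient of $x^\gamma$. In this formula, $L_j$ corresponds to multiplication by $x_j$, and $R_{ij}$ to multiplication by $x_j/x_i$.

\subsection{The affine Grassmannian}

Give $\C((z))^n$ a topological basis $(v_c)_{c\in\Z}$ with $zv_c=v_{c-n}$, and let $F_c$ be the closed span of the $v_j$ with $j\le c$. The affine Grassmannian $\Gr_n$ consists of the lattices $V$ with $\dim V/F_{-N}=N$ for large $N$. The Iwahori subgroup $B\subset SL_n(\C[[z]])$ is the stabilizer of all the $F_c$.

The $B$-orbits are indexed by $k$-bounded partitions. The orbit $X^\circ_\lambda$ consists of those $V$ for which $V\cap F_c\ne V\cap F_{c-1}$ exactly when $c$ is a bead of $\core(\lambda)$. It is an affine space of dimension $|\lambda|$, and it contains one coordinate lattice $V_\lambda$. Its closure $X_\lambda=\bigcup_{\mu\le\lambda}X_\mu^\circ$ is a normal projective variety with rational singularities \cite[Chapter 8]{Kum02}.

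Let $X_{\le d}$ be the union of the $X_\lambda$ with $|\lambda|\le d$. Its Grothendieck group of coherent sheaves is free on the classes $\cO_\lambda$ of the structure sheaves of these $X_\lambda$. Write $K(\Gr_n)$ for the union of these groups over all $d$. Pushforwards of classes are always derived.

On $X_{\le d}$, for large $N$, we have the tautological bundle $S=V/F_{-N}$ and the ample Pl\"ucker line bundle $\cO(1)=(\det S)^{-1}$. Let $y_1,\dots,y_N$ be formal line bundles with sum $S$, and put
\[
\varphi(S)=\varphi(1-y_1,\dots,1-y_N).
\]
This does not depend on $N$. If $\varphi$ is homogeneous of degree $j$, then $\varphi(S)$ lowers the dimension of supports by at least $j$. We may therefore define a linear map $\Psi:K(\Gr_n)\to\Lambda$ by
\[
\langle\Psi(\alpha),\varphi\rangle=\chi\bigl(\varphi(S)\cdot\alpha\bigr).
\]
Since $1-G_1(S)=\det S$, it satisfies
\begin{equation}\label{e:Psi}
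\varphi^\perp\Psi(\alpha)=\Psi\bigl(\varphi(S)\cdot\alpha\bigr),
\qquad
\sigma^{-1}\Psi(\alpha)=\Psi\bigl(\cO(-1)\cdot\alpha\bigr).
\end{equation}

For a rational number $a\in[0,1)$, call a cover \emph{$a$-integral} if $a$ times its number of ribbons is an integer. Write $\mu\le_a\lambda$ if some saturated chain from $\mu$ to $\lambda$, possibly of length zero, consists of $a$-integral covers. Thus $\le_0$ is $\le$.

The number of ribbons in a cover is its Chevalley multiplicity for the basic weight \cite{LLMS}. The Chevalley formula in terms of Lakshmibai--Seshadri paths therefore takes the following form on $\Gr_n$.

\begin{theorem}[\cite{LiS,LeS}]\label{thm:chev}
We have $\cO(1)\cdot\cO_\lambda=\sum\cO_{\mu^r}$, where the sum is over all $r\ge0$ and all sequences
\[
\lambda\ge\mu^0>_{a_1}\mu^1>_{a_2}\dots>_{a_r}\mu^r,\qquad 0<a_1<\dots<a_r<1 .
\]
\end{theorem}

\section{Closed $k$-Schur Katalan functions}
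\label{sec:katalan}

In this section, we state the conjectures. We then show that the formula defining $\cg^{(k)}_\lambda$ computes an Euler characteristic on a smooth variety built from the abacus.

\subsection{The conjectures}

\begin{definition}[\cite{BMS}]
Let $\lambda$ be a $k$-bounded partition with $\ell$ parts, and let $\Delta^k(\lambda)$ be the set of pairs $1\le i<j\le\ell$ with $j>i+k-\lambda_i$. The \emph{closed $k$-Schur Katalan function} is
\[
\cg^{(k)}_\lambda=\prod_{(i,j)\in\Delta^k(\lambda)}\frac{1-L_j}{1-R_{ij}}\;g_\lambda,
\qquad\text{where}\qquad
g_\lambda=\prod_{1\le i<j\le\ell}\frac{1-R_{ij}}{1-L_j}\;h_\lambda .
\]
\end{definition}

The pairs outside $\Delta^k(\lambda)$ are those with $j<d(i)$. Cancelling the common factors gives
\begin{equation}\label{e:katalan}
\cg^{(k)}_\lambda=\prod_{\substack{1\le i<j\le\ell\\ j<d(i)}}\frac{1-R_{ij}}{1-L_j}\;h_\lambda .
\end{equation}
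The top degree part is $h_\lambda$ plus terms $h_\mu$ with $\mu$ larger in dominance order. So for fixed $k$ these functions are linearly independent.

The only property of the $K$-$k$-Schur functions that we need is the following, which determines them.

\begin{theorem}[\cite{IIN}]\label{thm:IIN}
For every $k$-bounded partition $\lambda$, we have $\sigma\bigl(\cg^{(k)}_\lambda\bigr)=\sum_{\mu\le\lambda}g^{(k)}_\mu$.
\end{theorem}

\begin{conjecture}[{\cite[Conjecture 2.12]{BMS}}]\label{conj:BMS}
Let $\lambda$ be a $k$-bounded partition.
\begin{enumerate}
\item If $G_{1^m}^\perp\,\cg^{(k)}_\lambda=\sum_\mu c_{\lambda\mu}\,\cg^{(k)}_\mu$, then $(-1)^{|\lambda|-|\mu|-m}c_{\lambda\mu}\in\Z_{\ge0}$.
\item If $\cg^{(k)}_\lambda=\sum_\mu a_{\lambda\mu}\,\cg^{(k+1)}_\mu$, then $(-1)^{|\lambda|-|\mu|}a_{\lambda\mu}\in\Z_{\ge0}$.
\item If $\cg^{(k)}_\lambda=\sum_\mu b_{\lambda\mu}\,g^{(k)}_\mu$, then $(-1)^{|\lambda|-|\mu|}b_{\lambda\mu}\in\Z_{\ge0}$.
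\end{enumerate}
\end{conjecture}

\subsection{A tower built from the abacus}

Equation~\eqref{e:down} says that the bead below $c_i$ on its rod is $c_{d(i)}$. We impose the same relation on a chain of lattices. Resolutions of affine Schubert varieties by chains of lattices are standard; see for instance \cite{Magyar}.

\begin{definition}
Let $\lambda$ be a $k$-bounded partition with $\ell$ parts, and put $V_j=F_{1-j}$ for $j>\ell$. Let $Z_\lambda$ be the variety of chains $V_1\supset V_2\supset\dots\supset V_{\ell+1}$ such that
\[
\dim V_i/V_{i+1}=1\quad\text{and}\quad zV_i\subset V_{d(i)}\qquad(1\le i\le\ell).
\]
Let $\pi:Z_\lambda\to\Gr_n$ send a chain to $V_1$.
\end{definition}

\begin{proposition}\label{prop:tower}
The variety $Z_\lambda$ is smooth, irreducible and projective of dimension $|\lambda|$. The map $\pi$ is $B$-equivariant and birational onto $X_\lambda$, and $\pi_*[\cO_{Z_\lambda}]=\cO_\lambda$.
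\end{proposition}

\begin{proof}
Choose $V_\ell,V_{\ell-1},\dots,V_1$ in this order. Since $\lambda$ is a $k$-bounded partition, we have $i<d(i)<d(i+1)$. Hence $zV_{i+1}\subset V_{d(i)}$, and the choices for $V_i$ are the lines in
\[
\cE_i=z^{-1}V_{d(i)}/V_{i+1}.
\]
This is a vector bundle of rank $n-(d(i)-i-1)=\lambda_i+1$ over the previous choices. So $Z_\lambda$ is an iterated projective bundle of dimension $|\lambda|$. Equivariance is clear.

For $V\in X^\circ_\lambda$, the lattices $V_i=V\cap F_{c_i}$ form a point of $Z_\lambda$, by \eqref{e:down}. This defines a section of $\pi$ over $X^\circ_\lambda$. Its image has dimension $|\lambda|$ and so is dense. Thus $\pi$ is birational onto $X_\lambda$. The last claim holds because $X_\lambda$ has rational singularities.
\end{proof}

\subsection{The pushforward formula}

\begin{lemma}\label{lem:push}
Let $\cE$ be a vector bundle of rank $r+1$ on a smooth variety $Y$. Suppose that $[\cE]=n-\sum_{j\in J}y_j$ for line bundles $y_j$, and put $x_j=1-y_j$. Let $p:\mathbb P(\cE)\to Y$ be the bundle of lines, and put $x=1-[\cO(-1)]$. Then for every power series $\varphi(t)$ with coefficients in $K(Y)$,
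\[
p_*\varphi(x)=[t^r]\;\frac{\varphi(t)}{1-t}\prod_{j\in J}\frac{1-x_j/t}{1-x_j}.
\]
\end{lemma}

\begin{proof}
Both sides are linear over $K(Y)$ and vanish on high powers of $t$. So it is enough to take $\varphi(t)=(1-t)^{-s}$ with $s\ge0$. The left side is then $[\mathrm{Sym}^s\cE^*]$, which is the coefficient of $u^s$ in
\[
H(u)=(1-u)^{-n}\prod_{j\in J}(1-u/y_j).
\]
Since $|J|=n-r-1$, the form $u^{-s-1}H(u)\,du$ has poles only at $0$ and $1$. The coefficient is therefore the negative of the residue at $u=1$. Substituting $u=1-t$, so that $1-u/y_j=(t-x_j)/(1-x_j)$, gives the right side.
\end{proof}

\begin{proposition}\label{prop:dictionary}
For every $k$-bounded partition $\lambda$, we have $\Psi(\cO_\lambda)=\sigma\bigl(\cg^{(k)}_\lambda\bigr)$.
\end{proposition}

\begin{proof}
On $Z_\lambda$, let $y_i$ be the class of $V_i/V_{i+1}$ and put $x_i=1-y_i$. Note that $x_j=0$ for $j>\ell$. By Proposition~\ref{prop:tower},
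\[
\langle\Psi(\cO_\lambda),\varphi\rangle=\chi\bigl(Z_\lambda,\varphi(x_1,\dots,x_\ell)\bigr).
\]
For each $j$, multiplication by $z$ identifies $z^{-1}V_j/z^{-1}F_{-N}$ with $V_j/F_{-N}$. Hence $z^{-1}V_j/V_j$ has class $n$, and
\[
[\cE_i]=n-\sum_{i<j<d(i)}y_j .
\]
Apply Lemma~\ref{lem:push} for $i=1,2,\dots,\ell$ in turn. Treating the $x_i$ now as variables, we get
\[
\langle\Psi(\cO_\lambda),\varphi\rangle=[x^\lambda]\;\varphi(x_1,\dots,x_\ell)\prod_{i=1}^\ell\frac1{1-x_i}\prod_{\substack{1\le i<j\le\ell\\ j<d(i)}}\frac{1-x_j/x_i}{1-x_j}.
\]
We have $\sigma(h_\gamma)=\prod_i(1-L_i)^{-1}h_\gamma$. So by \eqref{e:coeff} and \eqref{e:katalan}, the right side is $\langle\sigma(\cg^{(k)}_\lambda),\varphi\rangle$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:dictionary} is the geometric content of \cite{IIN}. We included a proof because we need the explicit map $\Psi$, which is defined in the same way for all $n$.
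\end{remark}

\section{An equivalence on starred strong tableaux}
\label{sec:swaps}

In this section, we prove part (3) of Conjecture~\ref{conj:BMS} by giving a tableau rule. We first find a quantity that interval swaps preserve, and then use it to decide how stars move.

\subsection{Intervals of length two}

\begin{lemma}\label{lem:gcd}
In a diamond, the greatest common divisor of the two ribbon numbers is the same along both saturated chains.
\end{lemma}

\begin{proof}
By the classification in \cite[Section 5.2]{AB}, there are two cases. In the first, the rods that are exchanged have four distinct residues, and the two chains make the same two exchanges in opposite orders. By Proposition~\ref{prop:cover}, the two chains have the same pair of ribbon numbers.

In the second case, the exchanges are abutting. There are three rods with distinct residues such that each of the four covers exchanges two of them. Along either chain, the first step exchanges two of the three lengths, and the second step exchanges one of those two with the third. So on both chains the greatest common divisor is that of all pairwise differences of the three lengths.
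\end{proof}

\begin{corollary}\label{cor:integral}
If $\mu\le_a\lambda$, then every cover in the interval $[\mu,\lambda]$ is $a$-integral.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gcd}, an interval swap takes a chain of $a$-integral covers to another such chain. Now apply Theorem~\ref{thm:shell}(1).
\end{proof}

Statements of this kind are known in the theory of Lakshmibai--Seshadri paths; compare \cite{Dehy}.

\subsection{Level swaps}

\begin{definition}
The \emph{level} of a star is its depth divided by the number of ribbons in its cover. A starred strong tableau is \emph{monotone} if the levels of its stars weakly increase from the inner shape to the outer shape.
\end{definition}

For $a\in[0,1)$, a cover can be starred at level $a$ exactly when it is $a$-integral, and then in only one way. So Lemma~\ref{lem:gcd} makes the following move well defined.

\begin{definition}
Suppose that two consecutive covers of a monotone tableau are starred at the same level $a$. If they span a diamond, the \emph{level swap} makes the interval swap and stars both new covers at level $a$. If they span a chain, the tableau is \emph{blocked}. Two monotone tableaux are \emph{equivalent} if they are connected by level swaps. An equivalence class is \emph{free} if it contains no blocked tableau.
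\end{definition}

\begin{lemma}\label{lem:classes}
The equivalence classes of monotone tableaux of shape $\lambda/\mu$ are in bijection with the sequences
\begin{equation}\label{e:seq}
\mu=\mu^0<_{a_1}\mu^1<_{a_2}\dots<_{a_r}\mu^r=\lambda,\qquad 0\le a_1<\dots<a_r<1 .
\end{equation}
A class is free if and only if every interval $[\mu^{i-1},\mu^i]$ is thin.
\end{lemma}

\begin{proof}
Given a monotone tableau, record the levels that occur and the shapes at which the level changes. This is a sequence \eqref{e:seq}, and level swaps do not change it. By Corollary~\ref{cor:integral}, the tableaux with a given sequence correspond to arbitrary choices of a saturated chain in each interval $[\mu^{i-1},\mu^i]$. By Theorem~\ref{thm:shell}(1), they form a single class. One of them is blocked exactly when one of these intervals has a subinterval of length two that is a chain.
\end{proof}

\subsection{The $K$-$k$-Schur expansion}

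Let $f_{\lambda/\mu}$ be the number of free classes of shape $\lambda/\mu$. Let $f^+_{\lambda/\mu}$ be the number of those in which no star has depth $0$. Both numbers are $1$ when $\mu=\lambda$.

\begin{theorem}\label{thm:rule}
For every $k$-bounded partition $\lambda$,
\begin{align}
\cg^{(k)}_\lambda&=\sum_{\mu\le\lambda}(-1)^{|\lambda|-|\mu|}f^+_{\lambda/\mu}\;g^{(k)}_\mu,\label{e:rule1}\\
G_1^\perp\,\cg^{(k)}_\lambda&=\sum_{\mu<\lambda}(-1)^{|\lambda|-|\mu|-1}f_{\lambda/\mu}\;\cg^{(k)}_\mu .\label{e:rule2}
\end{align}
In particular, part (3) of Conjecture~\ref{conj:BMS} holds.
\end{theorem}

\begin{proof}
We use matrices indexed by the finite set of partitions below $\lambda$. Let $M_a(\nu,\mu)$ be $1$ if $\mu\le_a\nu$ and $0$ otherwise. All but finitely many $M_a$ are the identity. Let $T$ be the product of the $M_a$ for $0<a<1$, taken in increasing order of $a$.

Theorem~\ref{thm:chev} says that $\cO(1)\cdot\cO_\nu=\sum_\mu(M_0T)(\nu,\mu)\,\cO_\mu$. Hence
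\[
\cO(-1)\cdot\cO_\lambda=\sum_\mu(T^{-1}M_0^{-1})(\lambda,\mu)\,\cO_\mu .
\]
Apply $\Psi$, using \eqref{e:Psi} and Proposition~\ref{prop:dictionary}, to get
\begin{equation}\label{e:inverse}
\cg^{(k)}_\lambda=\sum_\mu(T^{-1}M_0^{-1})(\lambda,\mu)\;\sigma\bigl(\cg^{(k)}_\mu\bigr)=\sum_\mu T^{-1}(\lambda,\mu)\;g^{(k)}_\mu .
\end{equation}
The second equality is Theorem~\ref{thm:IIN}.

The matrix $M_a^{-1}$ is the M\"obius function of the order $\le_a$. By Corollary~\ref{cor:integral}, every interval in that order is a whole interval in the order $\le$. So by Theorem~\ref{thm:shell}(2), the entry $M_a^{-1}(\nu,\mu)$ is $(-1)^{|\nu|-|\mu|}$ if $\mu\le_a\nu$ and $[\mu,\nu]$ is thin, and it is $0$ otherwise.

Now $T^{-1}M_0^{-1}$ is the product of the $M_a^{-1}$ for $0\le a<1$ in decreasing order of $a$. Its entry $(\lambda,\mu)$ is therefore $(-1)^{|\lambda|-|\mu|}$ times the number of sequences \eqref{e:seq} with thin intervals. By Lemma~\ref{lem:classes}, this number is $f_{\lambda/\mu}$. In the same way, omitting the factor for $a=0$ gives $T^{-1}(\lambda,\mu)=(-1)^{|\lambda|-|\mu|}f^+_{\lambda/\mu}$. This proves \eqref{e:rule1}. Applying $\sigma^{-1}=1-G_1^\perp$ to the first equality in \eqref{e:inverse} proves \eqref{e:rule2}.
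\end{proof}

\section{Signs in the $K$-homology of the affine Grassmannian}
\label{sec:signs}

The goal of this section is to show that a smooth projective variety mapping generically finitely to $\Gr_n$ has a class that alternates in the basis $\cO_\mu$. We extract each coefficient by intersecting with an opposite cell. The torus action on the tower identifies the coefficient, so we need no information about the singularities of opposite Schubert varieties.

\subsection{Opposite cells}

Fix $d$ and put $X=X_{\le d}$. Let $s\in\C^*$ act by $v_c\mapsto s^cv_c$. This action rescales $z$, so it preserves $X$ and each $Z_\lambda$. The fixed points in $X$ are the $V_\mu$, and $X^\circ_\mu$ is the set of points that tend to $V_\mu$ as $s\to\infty$. Let $X^\mu_\circ$ be the set of points of $X$ that tend to $V_\mu$ as $s\to0$.

Let $p_\mu$ be the Pl\"ucker coordinate indexed by the beads of $\core(\mu)$. It is a section of $\cO(1)$. A lattice in $X^\nu_\circ$ has an echelon basis whose lowest terms lie at the beads of $\core(\nu)$. Therefore
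\begin{equation}\label{e:plucker}
p_\mu\text{ is nowhere zero on }X^\mu_\circ,\qquad p_\mu=0\text{ on }X^\nu_\circ\text{ for }\nu>\mu .
\end{equation}

The sets $X^\mu_\circ$ are the traces on $X$ of the orbits of the opposite Iwahori subgroup in Kashiwara's thick Grassmannian. We use the standard finite dimensional model for these orbits. It is the quotient of the union of the orbits with $|\mu|\le d$ by a small congruence subgroup.

\begin{proposition}[\cite{Kash,KS,Kum17}]\label{prop:thick}
There exist a smooth scheme $U$ of finite type, a connected algebraic group $H$ acting on $U$, and a morphism $q:X\to U$ with the following properties.
\begin{enumerate}
\item The $H$-orbits $C^\mu$ are indexed by the $k$-bounded partitions with $|\mu|\le d$. The orbit $C^\mu$ has codimension $|\mu|$, and its closure is the union of the $C^\nu$ with $\nu\ge\mu$.
\item We have $q^{-1}(C^\mu)=X^\mu_\circ$.
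\item The restriction of $q$ to each cell $X^\circ_\lambda$ is transverse to each orbit $C^\mu$.
\end{enumerate}
\end{proposition}

Property (3) expresses the fact that the two opposite Iwahori subalgebras span the loop algebra.

Call a morphism $f:Y\to X$ from a smooth variety \emph{transverse} if $qf$ is transverse to every $H$-orbit. Equivalently, the action map $H\times Y\to U$ is smooth. The group $B$ acts on $X$ through a connected algebraic group, which we also call $B$. The next lemma is a form of Kleiman's theorem for a group that does not act transitively; compare \cite{AGM}.

\begin{lemma}\label{lem:kleiman}
Let $Y$ be a smooth variety and let $f:Y\to X$ be a morphism.
\begin{enumerate}
\item If $f$ is $B$-equivariant, then it is transverse.
\item In general, the translate $bf$ is transverse for all $b$ in a dense open subset of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
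If $f$ is equivariant, the image of its differential at any point contains the tangent space to the $B$-orbit. So (1) follows from Proposition~\ref{prop:thick}(3).

By (1), the map $B\times Y\to X$ given by $(b,y)\mapsto bf(y)$ is transverse. So the preimage $P$ of an orbit $C^\mu$ is smooth of codimension $|\mu|$. By generic smoothness of $P\to B$, a general slice $\{b\}\times Y$ meets $P$ transversally. This says that $qbf$ is transverse to $C^\mu$. There are finitely many orbits, so (2) follows.
\end{proof}

\subsection{The dual basis}

For each $\mu$, choose an $H$-equivariant projective resolution $\rho:\widetilde C^\mu\to\overline{C^\mu}$ that is an isomorphism over $C^\mu$ and for which the complement $E$ of $C^\mu$ is a simple normal crossing divisor \cite[Chapter 3]{Kollar}. The complex $\xi^\mu=R\rho_*\cO(-E)$ is perfect on $U$, since $U$ is smooth. So we have a linear functional
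\[
\phi_\mu(\alpha)=\chi\bigl(X,\;\alpha\cdot q^*[\xi^\mu]\bigr)
\]
on the Grothendieck group of $X$.

\begin{lemma}\label{lem:basechange}
Let $Y$ be smooth and projective of pure dimension $e$, and let $f:Y\to X$ be transverse. Then $Y^\mu=Y\times_U\widetilde C^\mu$ is empty, or is smooth and projective of pure dimension $e-|\mu|$. The preimage $E_Y$ of $E$ is a simple normal crossing divisor with complement $f^{-1}(X^\mu_\circ)$, and
\[
\phi_\mu\bigl(f_*[\cO_Y]\bigr)=\chi\bigl(Y^\mu,\cO(-E_Y)\bigr).
\]
\end{lemma}

\begin{proof}
Pull back the pair $(\widetilde C^\mu,E)$ along the smooth map $H\times Y\to U$. The result is smooth with simple normal crossing boundary. By equivariance, it is isomorphic over $H\times Y$ to $H\times(Y^\mu,E_Y)$. This proves the statements about $Y^\mu$ and $E_Y$.

By flat base change, the pullback of $\xi^\mu$ to $H\times Y$ is the derived direct image of $\cO(-H\times E_Y)$. Restricting to $\{1\}\times Y$ shows that the derived pullback of $\xi^\mu$ to $Y$ is the derived direct image of $\cO(-E_Y)$. The formula now follows from the projection formula.
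\end{proof}

We evaluate these Euler characteristics with the Hodge--Deligne polynomial, in the manner of \cite{BSY}. A specialization of that polynomial \cite{DK} is an integer $\varepsilon(W)$, defined for every variety $W$, with three properties:
\begin{itemize}
\item it is additive over decompositions into locally closed subsets;
\item $\varepsilon(W)=\chi(W,\cO_W)$ if $W$ is smooth and projective;
\item $\varepsilon(\mathbb A^r)=0$ for $r>0$.
\end{itemize}
If $W$ is smooth and projective and $D$ is a simple normal crossing divisor, then inclusion and exclusion over the components of $D$ gives
\begin{equation}\label{e:epsilon}
\chi\bigl(W,\cO(-D)\bigr)=\varepsilon(W\setminus D).
\end{equation}

\begin{proposition}\label{prop:dual}
For $|\lambda|,|\mu|\le d$, we have $\phi_\mu(\cO_\lambda)=\delta_{\lambda\mu}$.
\end{proposition}

\begin{proof}
The map $\pi:Z_\lambda\to X$ is transverse by Lemma~\ref{lem:kleiman}(1). So by Proposition~\ref{prop:tower}, Lemma~\ref{lem:basechange} and \eqref{e:epsilon},
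\[
\phi_\mu(\cO_\lambda)=\varepsilon\bigl(\pi^{-1}(X^\mu_\circ)\bigr).
\]

The vectors $v_c$ have distinct weights, so the $\C^*$-fixed points of $Z_\lambda$ are chains of coordinate lattices, and there are finitely many. For a fixed point $w$, let $Z_w^0$ and $Z_w^\infty$ be the sets of points that tend to $w$ as $s\to0$ and as $s\to\infty$. By \cite{BB}, these are affine spaces whose dimensions add up to $\dim Z_\lambda$.

The set $\pi^{-1}(X^\mu_\circ)$ is the disjoint union of the $Z^0_w$ with $\pi(w)=V_\mu$. So $\varepsilon$ counts the fixed points $w$ over $V_\mu$ for which $Z_w^0$ is a point, that is, for which $Z_w^\infty$ is dense. Exactly one fixed point of $Z_\lambda$ has this property. It lies over $V_\lambda$, because $\pi^{-1}(X^\circ_\lambda)$ is dense.
\end{proof}

\subsection{The sign theorem}

\begin{theorem}\label{thm:sign}
Let $Y$ be a smooth projective variety of pure dimension $e$, and let $f:Y\to\Gr_n$ be a morphism that is generically finite onto its image on each component. Write $f_*[\cO_Y]=\sum_\mu c_\mu\cO_\mu$. Then $(-1)^{e-|\mu|}c_\mu\in\Z_{\ge0}$ for all $\mu$.
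\end{theorem}

\begin{proof}
Choose $d$ so that $f(Y)\subset X$. Let $Y_0\subset Y$ be the union of the positive dimensional components of the fibers of $f$. It is closed and has dimension less than $e$. Decompose it into finitely many smooth locally closed pieces.

Translation by an element of $B$ fixes every class $\cO_\mu$, so it does not change $f_*[\cO_Y]$. By Lemma~\ref{lem:kleiman}(2), we may therefore assume that $f$ and its restrictions to the pieces of $Y_0$ are all transverse. By Proposition~\ref{prop:dual} and Lemma~\ref{lem:basechange},
\[
c_\mu=\chi\bigl(Y^\mu,\cO(-E_Y)\bigr).
\]

Let $W$ be a component of $Y^\mu$, of dimension $r=e-|\mu|$, and put $E_W=E_Y\cap W$. The dense open set $W\setminus E_W$ is a component of $f^{-1}(X^\mu_\circ)$. By transversality, it meets $Y_0$ in dimension less than $r$. So $W\to X$ is generically finite, and the pullback of $\cO(1)$ to $W$ is nef and big.

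The divisor $E_W$ maps into the union of the $X^\nu_\circ$ with $\nu>\mu$. By \eqref{e:plucker}, the divisor $D$ of $p_\mu$ on $W$ therefore has support exactly $E_W$. For a small rational $\eta>0$, the $\mathbb Q$-divisor $\eta D$ is nef and big, has simple normal crossing support, and rounds up to $E_W$. The Kawamata--Viehweg vanishing theorem \cite[Section 9.1.C]{Laz} and Serre duality give
\[
H^i\bigl(W,\cO(-E_W)\bigr)=0\qquad\text{for } i<r .
\]
Summing over the components $W$, we conclude that
\begin{equation}\label{e:dimension}
(-1)^{r}c_\mu=\dim H^{r}\bigl(Y^\mu,\cO(-E_Y)\bigr)\ge0 .\qedhere
\end{equation}
\end{proof}

\section{The dual Pieri rule and branching}
\label{sec:pieri}

To finish the proof of Conjecture~\ref{conj:BMS}, it remains to find varieties to which Theorem~\ref{thm:sign} applies. We obtain the first by cutting the tower and the second by adding rods to its abacus.

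\subsection{Skewing by a Grothendieck polynomial}

\begin{theorem}\label{thm:pieri}
Let $\lambda$ be a $k$-bounded partition and let $\nu$ be any partition. Then
\[
G_\nu^\perp\,\cg^{(k)}_\lambda=\sum_\mu c^{\nu}_{\lambda\mu}\,\cg^{(k)}_\mu
\qquad\text{with}\qquad
(-1)^{|\lambda|-|\mu|-|\nu|}c^\nu_{\lambda\mu}\in\Z_{\ge0}.
\]
In particular, part (1) of Conjecture~\ref{conj:BMS} holds.
\end{theorem}

\begin{proof}
For large $N$, the map $V\mapsto V/F_{-N}$ embeds $X_\lambda$ in the Grassmannian $\mathbb G$ of $N$-planes in $F_N/F_{-N}$. Take $N$ so large that $\nu$ fits in an $N\times N$ square. The Schubert variety $\Omega\subset\mathbb G$ indexed by $\nu$ has codimension $|\nu|$ and rational singularities, and $[\cO_\Omega]=G_\nu(S)$ \cite[Section 8]{Buch}. Let $\widetilde\Omega\to\Omega$ be a projective resolution.

For a general $g\in GL(F_N/F_{-N})$, put
\[
Y=Z_\lambda\times_{\mathbb G}g\widetilde\Omega ,
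\]
and let $f:Y\to X_\lambda$ be the projection. By Kleiman's theorem, this fiber product is transverse. So $Y$ is empty or is smooth of pure dimension $|\lambda|-|\nu|$, and
\[
f_*[\cO_Y]=G_\nu(S)\cdot\cO_\lambda .
\]
By the same theorem, the exceptional loci of $Z_\lambda\to X_\lambda$ and of $\widetilde\Omega\to\Omega$ have preimages in $Y$ of smaller dimension than $Y$. Hence $f$ is generically injective on each component.

Theorem~\ref{thm:sign} now gives $G_\nu(S)\cdot\cO_\lambda=\sum_\mu c^\nu_{\lambda\mu}\cO_\mu$ with the stated signs. Apply $\sigma^{-1}\Psi$, using \eqref{e:Psi}, Proposition~\ref{prop:dictionary} and the fact that $\sigma$ commutes with $G_\nu^\perp$.
\end{proof}

\subsection{Adding rods}

\begin{theorem}\label{thm:branch}
Let $\lambda$ be a $k$-bounded partition. Then
\[
\cg^{(k)}_\lambda=\sum_\mu a_{\lambda\mu}\,\cg^{(k+1)}_\mu
\qquad\text{with}\qquad
(-1)^{|\lambda|-|\mu|}a_{\lambda\mu}\in\Z_{\ge0}.
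\]
That is, part (2) of Conjecture~\ref{conj:BMS} holds.
\end{theorem}

\begin{proof}
Identify $\C((z))^{n+1}$ with $\C((z))^n\oplus\C((z))$, so that its base lattice is $F_0\oplus\C[[z]]$. Define an embedding
\[
\iota:\Gr_n\to\Gr_{n+1},\qquad V\mapsto V\oplus\C[[z]].
\]
On coordinate lattices, $\iota$ inserts one new rod into the abacus.

The tautological bundle of $\Gr_{n+1}$ pulls back to the sum of the tautological bundle of $\Gr_n$ and a trivial bundle. A trivial summand does not change $\varphi(S)$, so $\Psi(\iota_*\alpha)=\Psi(\alpha)$ for all $\alpha$.

The map $\iota\pi:Z_\lambda\to\Gr_{n+1}$ is birational onto its image. By Theorem~\ref{thm:sign}, we have $\iota_*\cO_\lambda=\sum_\mu a_{\lambda\mu}\cO_\mu$ in $K(\Gr_{n+1})$, with the stated signs. Apply $\sigma^{-1}\Psi$, and use Proposition~\ref{prop:dictionary} for both $k$ and $k+1$.
\end{proof}

\begin{remark}
Equation~\eqref{e:dimension} expresses each $|c^\nu_{\lambda\mu}|$ and each $|a_{\lambda\mu}|$ as the dimension of a cohomology group. We have not found a tableau rule for these numbers in general. For $\nu=(1)$, such a rule is given by \eqref{e:rule2}.
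\end{remark}

\appendix

\section{Examples}

We take $k=2$ and $\lambda=(2,2,1)$, so that $\core(\lambda)=(5,3,1)$. The covers below $\lambda$ have the following ribbon numbers.
\[
\begin{array}{c|ccccc}
\text{cover}&221>22&221>211&22>21&21>2&111>11\\ \hline
N&3&2&2&2&2
\end{array}
\]
The other covers each have one ribbon. They are $211>21$, $211>111$, $21>11$, $111>2$, $2>1$, $11>1$ and $1>\emptyset$.

Apart from the empty tableau, there are four free classes with outer shape $\lambda$ and no star of depth $0$. Two have shape $221/22$, with a star at level $\frac13$ or $\frac23$. One has shape $221/211$, at level $\frac12$. One is the chain $21<22<221$, with levels $\frac12,\frac23$. The chain $2<21<22<221$ with levels $\frac12,\frac12,\frac23$ is monotone, but it is blocked, since the interval $[2,22]$ is a chain. So \eqref{e:rule1} gives
\[
\cg^{(2)}_{221}=g^{(2)}_{221}-2g^{(2)}_{22}-g^{(2)}_{211}+g^{(2)}_{21}.
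\]
Allowing stars of depth $0$, equation \eqref{e:rule2} gives
\[
G_1^\perp\,\cg^{(2)}_{221}=3\cg^{(2)}_{22}+2\cg^{(2)}_{211}-5\cg^{(2)}_{21}-\cg^{(2)}_{111}+2\cg^{(2)}_{2}+2\cg^{(2)}_{11}-2\cg^{(2)}_{1}.
\]

Both identities can be checked directly. Put $A=h_1^2+h_1-h_2$. By \eqref{e:katalan},
\[
\begin{array}{c|cccccccc}
\mu&1&2&11&21&111&22&211&221\\ \hline
\cg^{(2)}_\mu&h_1&h_2&A&h_2h_1&h_1A&h_2^2&h_2A&h_2^2h_1
\end{array}
\]
and Theorem~\ref{thm:IIN} gives
\[
g^{(2)}_{21}=h_2\,\sigma(h_1),\quad g^{(2)}_{22}=h_2\,\sigma(h_2),\quad g^{(2)}_{211}=h_2A,\quad g^{(2)}_{221}=h_2\,\sigma(h_1h_2).
\]
The table also gives the smallest nontrivial case of Theorem~\ref{thm:branch}:
\[
\cg^{(1)}_{11}=h_1^2=\cg^{(2)}_{11}+\cg^{(2)}_{2}-\cg^{(2)}_{1}.
\]

\end{document}
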